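\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\gt{\mathfrak{g}}
\newcommand\qt{\mathfrak{q}}
\newcommand\pt{\mathfrak{p}}
\newcommand\hg{\mathfrak{h}}
\newcommand\at{\mathfrak{a}}
\newcommand\bt{\mathfrak{b}}
\newcommand\st{\mathfrak{s}}
\newcommand\lt{\mathfrak{l}}
\newcommand\td{\mathfrak{t}}
\newcommand\ft{\mathfrak{f}}
\newcommand\so{\mathfrak{so}}
\newcommand\slt{\mathfrak{sl}}
\newcommand\M{\mathsf{M}}
\newcommand\Eq{\mathcal{E}}
\newcommand\Rad{\mathcal{R}}
\newcommand\Qq{\mathcal{Q}}
\newcommand\Pq{\mathcal{P}}
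\newcommand\Cq{\mathcal{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\title[Levi order of homogeneous CR manifolds]{The Levi order of compact and of reductive homogeneous CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every weakly nondegenerate compact homogeneous $CR$ manifold has Levi order at most $2$. This follows from a theorem on compact $CR$ manifolds with a Riemannian Levi foliation, which needs no symmetry. For reductive groups, we show that the Levi order is at most $3$ if the isotropy has maximal rank, and that in general it is bounded by a quadratic function of the corank of the isotropy. This rate of growth is optimal. We also list the simple real Lie algebras having an orbit of order $3$ in a flag manifold, and construct hypersurfaces of every order $k\geq3$ that are homogeneous under a simple group.
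\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
When the Levi form of a $CR$ manifold has a kernel, iterated brackets refine it to a descending chain of kernels, introduced by Freeman \cite{Fr}. The number of steps needed to reach zero is the \emph{Levi order}. It takes all positive values on homogeneous hypersurfaces (see \cite{La,MMN21,MM}), but it is small on the orbits of real forms in complex flag manifolds. After work of Kaup and Zaitsev \cite{KZ} on Hermitian symmetric spaces and of Fels \cite{Fe} on maximal parabolic subgroups, Marini, Medori and Nacinovich \cite{MMN21} proved that a weakly nondegenerate orbit has order at most $3$, and at most $2$ if it is compact. They later classified the nondegenerate compact orbits \cite{MMN22}, extended the bound $2$ to further orbits, and showed that the value $3$ occurs exactly for the complex types other than $\mathrm A$ and $\mathrm C$ \cite{MMN25}. The orbits of split $\mathrm G_2$ are worked out in \cite{MaMM}. All these results concern parabolic subalgebras of semisimple Lie algebras. Here we remove this assumption from both bounds of \cite{MMN21}.

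In \S\ref{s2} we prove that \emph{every weakly nondegenerate compact homogeneous $CR$ manifold has Levi order at most $2$} (Theorem~\ref{thm:hom}). Nothing is assumed on the transitive Lie group or on the $CR$ codimension. The proof is an application of the maximum principle along the Levi leaves. It works for compact $CR$ manifolds without any automorphism, provided that the Levi foliation is Riemannian (Theorem~\ref{thm:riem}). Compact nilmanifolds of arbitrary order show that this last hypothesis cannot be dropped.

In \S\ref{s3} we consider arbitrary homogeneous $CR$ manifolds of reductive groups. We show that the order is at most $3$ whenever the isotropy has maximal rank, and that it is less than $16(c+5)^2$ when the isotropy has corank $c$ (Theorems~\ref{thm:three} and~\ref{thm:corank}). For flag manifolds we pass from complex types to real forms: outside types $\mathrm A$ and $\mathrm C$, every noncompact simple real Lie algebra has an orbit of order $3$, except $\so(1,n)$ (Theorem~\ref{thm:forms}).

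In \S\ref{s4} we show that quadratic growth in $c$ does occur; we do not determine the best constant. We also construct, for each $k\geq3$, a hypersurface of order $k$ that is homogeneous under $\mathbf{SL}_{k+2}(\C)$. The families of unbounded order in \cite{MMN21,MM} use groups that are not semisimple.

\section{Higher order nondegeneracy}
\subsection{\textsc{Abstract $CR$ manifolds}}
Let $\M$ be a smooth, formally integrable $CR$ manifold of any $CR$ codimension, and put $H^{\C}=T^{1,0}\oplus T^{0,1}$. Let $\Eq_0$ be the sheaf of complex $1$-forms vanishing on $H^\C$. Let $\Eq_{j+1}$ be the $C^\infty$-module generated by $\Eq_j$ and by the Lie derivatives of its sections along sections of $T^{0,1}$. All these forms vanish on $T^{0,1}$. We denote by $K_j(x)$ the subspace of $T^{1,0}_x$ on which $\Eq_j$ vanishes.

\begin{defn}[cf. {\cite[Ch.~XI]{BER}}]
The \emph{Levi order} of $\M$ at $x$ is the least $k\geq1$ with $K_k(x)=0$. If there is such a $k$, then $\M$ is \emph{finitely nondegenerate} at $x$.
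\end{defn}

The condition $K_k(x)=0$ is open in $x$. When the $K_j$ have constant rank, they form Freeman's chain (see the appendix of \cite{KZ}).

Assume that the \emph{Levi kernel} $K=K_1$ has constant rank. The bundle $K\oplus\bar K$ is the kernel of the bracket $H^\C\times H^\C\to T^\C\M/H^\C$. It is involutive by the Jacobi identity, and hence so is $\bar K=(K\oplus\bar K)\cap T^{0,1}$. By the complex Frobenius theorem \cite{Ni}, there are local coordinates $(z,y)\in\C^p\times\R^m$ in which $\bar K$ is spanned by the $\partial/\partial\bar z_i$. The fibres of the local projections
\[
\pi:(z,y)\mapsto y\in N\subseteq\R^m
\]
are the \emph{plaques} of the \emph{Levi foliation}, whose leaves are complex manifolds. This foliation is \emph{Riemannian} if the local quotients $N$ carry Riemannian metrics for which all transition maps are isometries. This holds, for instance, if the leaves are the fibres of a submersion.

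\subsection{\textsc{$CR$ algebras and pairs of subalgebras}}
A $CR$ algebra \cite{MN} is a pair $(\gt_\R,\qt)$, where $\gt_\R$ is a real Lie algebra, here always finite dimensional, and $\qt$ is a complex subalgebra of $\gt=\C\otimes\gt_\R$. If $\M$ is homogeneous under a Lie group with Lie algebra $\gt_\R$, then $\qt$ is the preimage of $T^{0,1}_x$, and $\qt\cap\bar\qt$ is the complexified isotropy algebra. The $CR$ algebra is \emph{fundamental} if $\qt+\bar\qt$ generates $\gt$.

It is convenient to work with any two subalgebras $\qt,\pt$ of a complex Lie algebra $\gt$. Write $[X_1,\dots,X_j,Z]=\ad X_1\cdots\ad X_j(Z)$. For $Z\in\gt$ set
\[
\ord Z=\inf\{j\geq0\mid [X_1,\dots,X_j,Z]\notin\qt+\pt\text{ for some }X_1,\dots,X_j\in\pt\}.
\]
The subspaces $\ft^j=\{Z\mid\ord Z>j\}$ are $(\qt\cap\pt)$-modules containing $\pt$. We denote their intersection by $\ft^\infty$, or by $\ft^\infty(\qt,\pt)$.

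For a $CR$ algebra we take $\pt=\bar\qt$. Then $\ft^j=\qt^{(j)}+\bar\qt$, where $\qt^{(j)}=\qt\cap\ft^j$ is the Levi chain of \cite{MMN21}. The $CR$ algebra is \emph{weakly nondegenerate} if $\ft^\infty=\bar\qt$. By \cite[\S5]{Fe}, this is equivalent to the finite nondegeneracy of $\M$. If it holds and $\qt\neq\bar\qt$, the Levi order of $\M$ is the largest finite value of $\ord$.

The next lemma is essentially contained in \cite{MN} and \cite[Lemma~2.6]{MMN21}.

\begin{lem}\label{lem:basic}
$(i)$ $\ft^\infty$ is the largest subalgebra lying between $\pt$ and $\qt+\pt$.

$(ii)$ Let $\ord Z=k<\infty$ and $[X_1,\dots,X_k,Z]\notin\qt+\pt$, with $X_i\in\pt$. Then no $X_i$ belongs to $\qt$. For every $I=\{i_1<\dots<i_j\}\subseteq\{1,\dots,k\}$, the element $Z_I=[X_{i_1},\dots,X_{i_j},Z]$ has order $k-j$.
\end{lem}
\begin{proof}
$(i)$ By definition, $\ft^\infty$ is the largest $\pt$-submodule of $\gt$ contained in $\qt+\pt$. So it suffices to show that it is a subalgebra. Since $\ft^\infty=(\ft^\infty\cap\qt)+\pt$, the $\pt$-module $[\ft^\infty,\ft^\infty]$ lies in $\qt+\pt$, and hence in $\ft^\infty$.

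$(ii)$ Exchanging two adjacent $X_i$ changes $[X_1,\dots,X_k,Z]$ by a bracket with $k-1$ entries from $\pt$, which lies in $\qt+\pt$. So every reordering stays outside $\qt+\pt$. This gives $\ord Z_I\leq k-j$, and the opposite inequality is clear. An $X_i\in\qt\cap\pt$ could be moved to the first place, which is impossible because $[\qt\cap\pt,\qt+\pt]\subseteq\qt+\pt$.
\end{proof}

\begin{rmk}\label{rmk:double}
Let $\at,\bt$ be subalgebras of a complex Lie algebra $\st$, and let $\gt_\R$ be $\st$ viewed as a real Lie algebra. Then $\gt=\st\oplus\st'$, where $X\mapsto X'$ is an antilinear isomorphism, and the conjugation is $(X,Y')\mapsto(Y,X')$. For $\qt=\at\oplus\bt'$ we have $\bar\qt=\bt\oplus\at'$. The order of $(X,Y')$ is the minimum of the order of $X$ for the pair $(\at,\bt)$ and the order of $Y$ for the pair $(\bt,\at)$. Hence $(\gt_\R,\qt)$ is weakly nondegenerate if and only if $\ft^\infty(\at,\bt)=\bt$ and $\ft^\infty(\bt,\at)=\at$. It is fundamental if and only if $\at+\bt$ generates $\st$.
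\end{rmk}

\section{Compact $CR$ manifolds}\label{s2}
\subsection{\textsc{Holomorphic functions on the Levi leaves}}
Assume that $K$ has constant rank, and let $\pi$ be a local projection onto $N$. The subspace
\[
W(x)=\pi_*(T^{0,1}_x)\subseteq T^\C_{\pi(x)}N
\]
has constant dimension $r$. Thus $W$ maps each plaque into a fixed Grassmannian. For $2$-nondegenerate hypersurfaces, this map is the basis of the approach of Sykes and Zelenko \cite{SZ}. We shall need its higher order analogues.

Fix a point $x_0$. Choose complex valued functions $u^1,\dots,u^r$, $v^1,\dots,v^{m-r}$ on $N$ whose differentials form a complex coframe, and such that the $du^i$ are independent on $W(x_0)$. We identify these functions with their pullbacks. Near $x_0$ there are sections $L_1,\dots,L_r$ of $T^{0,1}$, unique modulo $\bar K$, with $L_iu^l=\delta_i^l$. For a sequence $I=(i_1,\dots,i_j)$ we put $|I|=j$ and
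\[
v^s_I=L_{i_1}\cdots L_{i_j}v^s .
\]

\begin{lem}\label{lem:jets}
The functions $v^s_I$ are holomorphic on the plaques. They are symmetric in $I$ and independent of the choice of the $L_i$. For $j\geq1$,
\begin{equation}\label{eq:K}
K_{j+1}(x)=\{Z\in K(x)\mid Zv^s_I=0\text{ for all $s$ and all }1\leq|I|\leq j\}.
\end{equation}
In particular $W$ is holomorphic on each plaque, and $K_2$ is the kernel of its differential.
\end{lem}
\begin{proof}
Let $Y$ be a section of $\bar K$. The fields $[Y,L_i]$ and $[L_i,L_l]$ are sections of $T^{0,1}$ that annihilate $u^1,\dots,u^r$. So they are sections of $\bar K$. We have $Yv^s=0$, and $YL_i\varphi=L_iY\varphi+[Y,L_i]\varphi$ for every function $\varphi$. By induction, $\bar K$ annihilates all the $v^s_I$. This proves the first two sentences.

Consider the forms
\[
\omega^s_I=dv^s_I-\sum\nolimits_i(L_iv^s_I)\,du^i .
\]
The values of $\Eq_1$ span the annihilator of $T^{0,1}\oplus K$, which is a bundle of rank $m-r$. The forms $\omega^s_\emptyset$ are a frame of this bundle, so they generate $\Eq_1$. The Lie derivative of $\omega^s_I$ along $Y$ is zero, and its Lie derivative along $L_l$ is $\omega^s_{(l,I)}$. Hence $\Eq_{j+1}$ is generated by the $\omega^s_I$ with $|I|\leq j$. For $Z\in K$ we have $\omega^s_I(Z)=Zv^s_I$, and \eqref{eq:K} follows. Finally, the $v^s_I$ with $|I|=1$ are the affine coordinates of $W$ in the Grassmannian.
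\end{proof}

Let $\Sigma$ be the set of points $x\in\M$ that are not isolated in the fibre through $x$ of the restriction of $W$ to their plaque. It does not depend on the charts.

\begin{lem}\label{lem:closed}
The set $\Sigma$ is closed.
\end{lem}
\begin{proof}
In local coordinates, $W$ is a smooth map $\varphi(z,y)$ that is holomorphic in $z$. Let $(z_0,y_0)\notin\Sigma$. There is a small ball $B$ centred at $z_0$ such that $\varphi(z,y_0)\neq\varphi(z_0,y_0)$ for $z\in\partial B$. By continuity, $\varphi(z,y)\neq\varphi(z_1,y)$ for all $z\in\partial B$ and all $(z_1,y)$ close to $(z_0,y_0)$. The fibre of $\varphi(\cdot,y)$ through $z_1$ therefore meets $B$ in a compact analytic set, which is finite. Hence $(z_1,y)\notin\Sigma$.
\end{proof}

\subsection{\textsc{Levi order for Riemannian Levi foliations}}

\begin{thm}\label{thm:riem}
Let $\M$ be a compact $CR$ manifold that is finitely nondegenerate at every point. Assume that its Levi kernel has constant rank and that its Levi foliation is Riemannian. Then the points of Levi order larger than $2$ form a closed set that meets every plaque in a nowhere dense analytic subset. In particular, if the Levi order is constant, it is at most $2$.
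\end{thm}
\begin{proof}
By compactness there is a $k\geq1$ such that $K_{k+1}(x)=0$ for all $x\in\M$.

We first define a function $\Phi$ on $\M$. Given $x$, use the exponential map of the transverse metric to identify a neighbourhood of $\pi(x)$ in $N$ with a neighbourhood of $0$ in $T_{\pi(x)}N$. Choose a unitary basis of $T^\C_{\pi(x)}N$ whose first $r$ vectors span $W(x)$, and take for $(u,v)$ the dual linear functions. We call these functions \emph{adapted} to $x$, and set
\begin{equation}\label{eq:Phi}
\Phi(x)=\sum_s\ \sum_{1\leq|I|\leq k}|v^s_I(x)|^2,
\end{equation}
where $I$ runs over all sequences.

Another choice of the basis changes $u$ and $v$ by constant unitary matrices. It then changes $(L_i)$, modulo $\bar K$, by a constant unitary matrix, and so it preserves the norm of each tensor $(v^s_I(x))_{|I|=j}$. Since the transition maps are isometries, $\Phi$ does not depend on the chart either. Locally the basis can be chosen to depend smoothly on $x$, so $\Phi$ is continuous.

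We claim that $\Sigma$ is empty. Otherwise, by Lemma~\ref{lem:closed}, the restriction of $\Phi$ to $\Sigma$ attains its maximum at a point $x_0$. The fibre of $W$ through $x_0$ is an analytic subset of the plaque, of positive dimension at $x_0$. It therefore contains a nonconstant holomorphic disc $\tau\mapsto c(\tau)$ with $c(0)=x_0$. All points $c(\tau)$ belong to $\Sigma$.

Both $\pi$ and $W$ are constant along $c$. Hence functions $(u,v)$ adapted to $x_0$ are adapted to every $c(\tau)$, and \eqref{eq:Phi} holds along $c$ with the same functions $v^s_I$. By Lemma~\ref{lem:jets}, $\Phi\circ c$ is a sum of squared moduli of holomorphic functions. It has a maximum at $0$, so all the $v^s_I\circ c$ with $1\leq|I|\leq k$ are constant. By \eqref{eq:K}, the derivative $c'(\tau)$ belongs to $K_{k+1}(c(\tau))=0$ for all $\tau$. This is a contradiction, and the claim follows.

Thus $W$ has discrete fibres on each plaque. By the rank theorem, its differential is injective outside a nowhere dense analytic subset of the plaque. By Lemma~\ref{lem:jets}, this subset is where $K_2\neq0$.
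\end{proof}

\subsection{\textsc{Levi order of compact homogeneous $CR$ manifolds}}
The following observation is a standard one for foliations with many symmetries (cf. \cite{Mo}).

\begin{lem}\label{lem:riem}
The Levi foliation of a homogeneous $CR$ manifold is Riemannian.
\end{lem}
\begin{proof}
The Levi kernel has constant rank by homogeneity. Let $X_1,\dots,X_\ell$ be the vector fields on $\M$ given by a basis of the Lie algebra of the transitive group. Their flows preserve the Levi foliation, so they project to vector fields $\pi_*X_a$ on each local quotient $N$. These span $TN$. Hence $\sum_a\pi_*X_a\otimes\pi_*X_a$ is a positive definite form on $T^*N$, and it is preserved by the transition maps.
\end{proof}

The Levi order of a homogeneous $CR$ manifold is constant. So Theorem~\ref{thm:riem} and Lemma~\ref{lem:riem} give:

\begin{thm}\label{thm:hom}
Let $\M$ be a compact $CR$ manifold on which a Lie group acts transitively by $CR$ automorphisms. If $\M$ is weakly nondegenerate, then its Levi order is at most $2$.\qed
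\end{thm}

The value $2$ is attained by the compact orbit of $\mathbf{SU}(1,3)$ in the Grassmannian of $2$-planes of $\C^4$ (see \cite[\S2]{MMN21}). The next example shows that local homogeneity does not suffice in Theorem~\ref{thm:hom}, and that the Riemannian hypothesis is needed in Theorem~\ref{thm:riem}. The local structure should be compared with \cite[Example~1]{La}.

\begin{exam}\label{ex:nil}
Fix $k\geq1$. Let $\gt$ have the basis $X,\bar X$, $V_0=\bar V_0$ and $V_j,\bar V_j$ for $1\leq j\leq k$, with the indicated conjugation. Its nonzero brackets are
\[
[\bar X,V_j]=V_{j-1},\qquad[X,\bar V_j]=\bar V_{j-1}\qquad(1\leq j\leq k).
\]
The operators $\ad X$ and $\ad\bar X$ commute, so $\gt$ is a nilpotent Lie algebra. The subalgebra $\qt=\langle X,V_1,\dots,V_k\rangle$ is abelian, $\qt\cap\bar\qt=0$, and $\gt=(\qt+\bar\qt)\oplus\C V_0$. An element $aX+\sum c_jV_j$ has order $1$ if $a\neq0$. If $a=0$, its order is the least $j$ with $c_j\neq0$. So the Levi order is $k$.

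The real form $\gt_\R$ has rational structure constants. By Malcev's criterion \cite[Thm.~2.12]{Ra}, the simply connected group $\mathbf G$ of $\gt_\R$ has a cocompact lattice $\Gamma$. The left invariant $CR$ structure defined by $\qt$ descends to $\Gamma\backslash\mathbf G$. This is a compact, locally homogeneous $CR$ manifold of hypersurface type and Levi order $k$.
\end{exam}

\section{$CR$ algebras of reductive Lie groups}\label{s3}
In this section $\gt$ is reductive.

\begin{defn}
The \emph{corank} of $(\gt_\R,\qt)$ is $\operatorname{rank}\gt-\dim\td$, where $\td$ has maximal dimension among the abelian subalgebras of $\qt\cap\bar\qt$ that consist of $\ad_\gt$-semisimple elements.
\end{defn}

The corank is zero when the isotropy contains a Cartan subalgebra. By \cite{Wo}, this is the case for all orbits of real forms in complex flag manifolds.

\subsection{\textsc{Isotropy of maximal rank}}
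Let $\qt$ and $\pt$ be any two subalgebras containing a Cartan subalgebra $\hg$. Let $\Rad$ be the root system, let $\Qq$ and $\Pq$ be the sets of roots of $\qt$ and $\pt$, and put $\Cq=\Rad\setminus(\Qq\cup\Pq)$. The order of a root is the order of its root vector. Since the $\ft^j$ are $\hg$-modules containing $\hg$, every finite value of $\ord$ is the order of a root. A root is \emph{long} if it has maximal length in its irreducible component.

\begin{lem}\label{lem:cube}
Let the root $\beta$ have finite order $k\geq1$. There are $\alpha_1,\dots,\alpha_k\in\Pq\setminus\Qq$ such that, with $\delta_I=\beta+\sum_{i\in I}\alpha_i$ and $\gamma=\beta+\alpha_1+\dots+\alpha_k$:
\begin{itemize}
\item[$(i)$] each $\delta_I$ is a root of order $k-|I|$; moreover $\gamma\in\Cq$, and $\delta_I\in\Qq$ if $|I|<k$;
\item[$(ii)$] if $i\neq j$, then $\alpha_i+\alpha_j\notin\Rad\cup\{0\}$, and hence $(\alpha_i,\alpha_j)\geq0$;
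\item[$(iii)$] $\langle\gamma,\beta^\vee\rangle=2-k$ if $\beta$ is long, and $\langle\beta,\gamma^\vee\rangle=2-k$ if $\gamma$ is long.
\end{itemize}
\end{lem}
\begin{proof}
In Lemma~\ref{lem:basic}$(ii)$ take for $Z$ a root vector of $\beta$. By multilinearity the $X_i$ can be taken to be weight vectors. They are not in $\qt$, so their weights $\alpha_i$ lie in $\Pq\setminus\Qq$. The $Z_I$ have finite order, so they are not in $\pt$. This gives $(i)$.

If $\alpha_i+\alpha_j$ were zero, then $\beta=\delta_{\{i,j\}}$ would have order $k-2$. If it were a root, it would lie in $\Pq$, and one bracket would lead from $\beta$ to $\delta_{\{i,j\}}$. Then $\beta$ would have order at most $k-1$. This proves $(ii)$.

Suppose that $\beta$ is long and that $\alpha$ and $\alpha+\beta$ are roots. Then $|\alpha+\beta|\leq|\beta|$ gives $(\alpha,\beta)<0$. As $\alpha\neq-\beta$, we get $\langle\alpha,\beta^\vee\rangle=-1$. Applying this to $(\alpha_i,\beta)$, or to $(\alpha_i,-\gamma)$, we obtain $(iii)$.
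\end{proof}

\begin{thm}\label{thm:three}
If $\qt\cap\pt$ contains a Cartan subalgebra of the reductive Lie algebra $\gt$, then every finite value of $\ord$ is at most $3$. In particular, a weakly nondegenerate $CR$ algebra of corank zero has Levi order at most $3$.
\end{thm}
\begin{proof}
Otherwise, by Lemma~\ref{lem:cube}$(i)$, some root $\beta$ has order exactly $4$. The roots given by the lemma lie in one irreducible component.

We show that $\gamma=-\beta$. If $\beta$ or $\gamma$ is long, this follows from $(iii)$. If both are short, then $(ii)$ gives
\[
|\gamma-\beta|^2=|\alpha_1+\dots+\alpha_4|^2\geq\sum|\alpha_i|^2\geq4|\beta|^2=(|\beta|+|\gamma|)^2,
\]
and again $\gamma=-\beta$.

It follows that $\delta_{\{2,3,4\}}=-\delta_{\{1\}}$. So the root $\alpha_2=\delta_{\{1,2\}}+\delta_{\{2,3,4\}}$ is a sum of two roots of $\Qq$. Since $\qt$ is a subalgebra, $\alpha_2\in\Qq$. This is a contradiction.
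\end{proof}

\begin{rmk}
The theorem fails if $\gt$ is not reductive. In Example~\ref{ex:nil}, let $D$ be the derivation with eigenvalue $1$ on $X,\bar X$ and eigenvalue $k+1-j$ on $V_j,\bar V_j$. Adjoin $D$ to $\gt_\R$ and to $\qt$. The Levi order is still $k$, and the isotropy $\R D$ is a Cartan subalgebra.
\end{rmk}

\subsection{\textsc{Arbitrary isotropy}}

\begin{thm}\label{thm:corank}
Let $\gt$ be reductive. A weakly nondegenerate $CR$ algebra $(\gt_\R,\qt)$ of corank $c$ has Levi order less than $16(c+5)^2$.
\end{thm}
\begin{proof}
We may assume that $\qt\neq\bar\qt$. Let $k$ be the Levi order. Take $\td$ as in the definition of the corank, and a Cartan subalgebra $\hg\supseteq\td$. Since the $\ft^j$ are $\td$-modules, we can choose $Z,X_1,\dots,X_k$ in Lemma~\ref{lem:basic}$(ii)$ to be $\td$-weight vectors. Call their weights $\beta,\alpha_1,\dots,\alpha_k$, and let $d$ be the dimension of the span of the $\alpha_i$.

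Let $\lt$ be the sum of the $\td$-weight spaces of $\gt$ whose weights lie in the span of $\beta,\alpha_1,\dots,\alpha_k$. It is a reductive subalgebra containing $\hg$, and its roots lie in a subspace of $\hg^*$ of dimension at most $c+d+1$. So $[\lt,\lt]$ is semisimple of rank $r\leq c+d+1$. It contains $Z_I$ for all $I\neq\emptyset$. A simple Lie algebra of rank $r$ has dimension less than $4r^2$, and hence the same holds for a nonzero semisimple one. Thus $\dim[\lt,\lt]<4r^2$.

The elements $Z_{\{1,\dots,j\}}$, for $1\leq j\leq k$, have distinct finite orders. So they are linearly independent, and $k<4r^2$.

Now choose $d$ indices for which the $\alpha_i$ are linearly independent, and let $I$ run over the nonempty subsets of these indices. We obtain $2^d-1$ nonzero elements $Z_I$ with distinct weights. Therefore
\[
2^d\leq4r^2\leq4(c+d+1)^2 .
\]
If $d\geq c+9$, this gives $2^d\leq16(d-4)^2$, which is false for every $d\geq9$. Hence $d\leq c+8$ and $k<4(2c+9)^2$.
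\end{proof}

\subsection{\textsc{Real forms with orbits of order three}}
We return to flag manifolds, so that $\qt$ is parabolic and $\pt=\bar\qt$. We take for $\hg$ the complexification of a Cartan subalgebra of $\gt_\R$ contained in $\qt$. There is a real functional $\xi$ such that
\[
\Qq=\{\rho\in\Rad\mid\xi(\rho)\leq0\},\qquad
\Cq=\{\rho\in\Rad\mid\xi(\rho)>0,\ \xi(\bar\rho)>0\}.
\]
Conversely, every $\xi$ defines an orbit. We regard $\mathrm B_2$ as $\mathrm C_2$ and $\mathrm D_3$ as $\mathrm A_3$. For real forms and Cayley transforms we refer to \cite[Ch.~VI]{Kn}.

\begin{thm}\label{thm:forms}
Let $\gt_\R$ be a simple real Lie algebra. It has a weakly nondegenerate orbit of Levi order $3$ in some complex flag manifold if and only if it is noncompact, it is not isomorphic to any $\so(1,n)$, and the simple ideals of $\gt$ are not of type $\mathrm A$ or $\mathrm C$. The orbit can then be chosen fundamental.
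\end{thm}
\begin{proof}
\emph{Necessity.} Let $\beta$ have order $3$, and use the notation of Lemma~\ref{lem:cube}. If the conjugation acts as $-1$ on $\Rad$, then $\Cq$ is empty. This excludes the compact forms.

Types $\mathrm A$ and $\mathrm C$ are excluded in \cite{MMN21,MMN25}; here is a short argument. In these types each root is a sum of two vectors $\pm e_i$, and a sum of four such vectors is a root only if two of them cancel. Write $\beta=\epsilon+\epsilon'$. Each $\alpha_i$ has the form $\eta_i-\epsilon$ or $\eta_i-\epsilon'$, so we may assume that $\alpha_i=\eta_i-\epsilon$ for $i=1,2$. We have $\eta_i\neq\epsilon$ and $\eta_i\neq-\epsilon'$, because $\alpha_i$ and $\delta_{\{i\}}$ are nonzero. Also $\eta_1\neq-\eta_2$: in type $\mathrm A$ they have the same sign, and in type $\mathrm C$ the sum $\alpha_1+\alpha_2$ would be the root $-2\epsilon$. Since $\delta_{\{1,2\}}=\eta_1+\eta_2+\epsilon'-\epsilon$ is a root, $\epsilon=\epsilon'$. Then also $\alpha_3=\eta_3-\epsilon$, and no two terms of $\gamma=\eta_1+\eta_2+\eta_3-\epsilon$ cancel. This is a contradiction.

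Let $\gt_\R=\so(1,n)$ with $n\geq6$; the smaller values of $n$ fall under types $\mathrm A$ and $\mathrm C$. If the conjugation is not $-1$, we may assume that $\bar e_1=e_1$, that $\bar e_j=-e_j$ for $j>1$, and that $a=\xi(e_1)\geq0$. As $\gamma\in\Cq$, we have $\gamma=e_1+\omega$, where $\omega$ is $0$ or $\pm e_j$ with $j>1$, and $|\xi(\omega)|<a$. Both $\alpha_i$ and $\gamma-\alpha_i$ are roots. So either
\[
\alpha_i=e_1+\epsilon_i\in\Pq\qquad\text{or}\qquad\gamma-\alpha_i=e_1-\epsilon_i\in\Qq,
\]
where $\epsilon_i$ is $0$ or $\pm e_j$ with $j>1$. In both cases $\xi(\epsilon_i)\geq a>0$. Thus the $\epsilon_i$ are nonzero and orthogonal to $\omega$, and no two of them are opposite. Two indices, say $1$ and $2$, fall under the same alternative. Then $\gamma-\alpha_1-\alpha_2=\pm(e_1-\omega)-\epsilon_1-\epsilon_2$ has squared length at least $3$ and is not a root. This is a contradiction.

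\smallskip
\emph{Sufficiency.} Lemma~\ref{lem:cube}$(iii)$ and Theorem~\ref{thm:three} give the following criterion:
\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{a long root $\beta$ of finite order, such that $(\beta,\gamma)<0$ for all $\gamma\in\Cq$, has order $3$.}
\end{equation}

In a complex simple Lie algebra not of type $\mathrm A$ or $\mathrm C$, take long roots $\delta_1,\delta_2$ whose sum $\gamma$ is a root. The functionals $\delta_1^\vee$ and $\delta_2^\vee$ define parabolic subalgebras $\at$ and $\bt$. These are maximal, because the highest root is orthogonal to all simple roots but one. As $\delta_1^\vee+\delta_2^\vee=\gamma^\vee$, the pair $(\at,\bt)$ has $\Cq=\{\gamma\}$. By maximality and Lemma~\ref{lem:basic}$(i)$, we have $\ft^\infty(\at,\bt)=\bt$ and $\ft^\infty(\bt,\at)=\at$, and $\at+\bt$ generates the whole algebra. The root $-\delta_1$ is not a root of $\bt$, so it has finite order. By $(*)$ this order is $3$. (The examples of order $3$ in \cite{Fe,MMN21} are of this kind.)

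If $\gt_\R$ is of complex type, we conclude by Remark~\ref{rmk:double}. If $\gt$ is simple, it suffices to find such roots with $\bar\delta_1=\delta_2$. Suppose that, for a maximally compact Cartan subalgebra, there are imaginary long roots $\gamma,\delta_1$ with $\gamma$ noncompact and $\langle\delta_1,\gamma^\vee\rangle=1$. The Cayley transform by $\gamma$ composes the conjugation with the reflection in $\gamma$, and afterwards $\bar\delta_1=\gamma-\delta_1$, as required.

For an inner form all roots are imaginary, and the long ones form an irreducible system of rank at least $2$. They are all compact only for the compact forms, $\so(1,2m)$ and $\mathrm{FII}$. For the outer forms $\so(2a+1,2b+1)$, with $a,b\geq1$ and $a+b\geq3$, and $\mathrm{EI}$, the imaginary roots form a system of type $\mathrm D_{a+b}$ or $\mathrm D_4$ that contains noncompact roots. So only $\mathrm{FII}$ and $\mathrm{EIV}$ remain. For these we use maximally split Cartan subalgebras, and we set
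\[
s_\pm=\tfrac12(e_1-e_2+e_3\pm e_4),\qquad\xi(e_2)=4,\quad\xi(e_3)=8,\quad\xi(e_4)=2.
\]

\emph{Type $\mathrm{FII}$.} The roots are $\pm e_i$, $\pm e_i\pm e_j$ and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. The conjugation fixes $e_1$ and changes the signs of $e_2,e_3,e_4$. With $\xi(e_1)=1$ we get $\Cq=\{e_1\}$. Start from $\beta=-e_1-e_3$ and add successively the roots $e_1+e_2$, $s_+$, $s_-$, which belong to $\Pq$. We obtain the roots
\[
e_2-e_3,\qquad\tfrac12(e_1+e_2-e_3+e_4),\qquad e_1 .
\]

\emph{Type $\mathrm{EIV}$.} Let $\lambda_1,\lambda_2,\lambda_3$ be unit vectors with sum zero, orthogonal to $e_1,\dots,e_4$. The roots are $\pm e_i\pm e_j$, $\pm\lambda_1\pm e_j$, and $\pm\lambda_h+\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ for $h=2,3$. The number of minus signs in the parenthesis is odd for $h=2$ and even for $h=3$. The conjugation fixes the $\lambda_h$ and changes the signs of the $e_j$. With $\xi(e_1)=0$, $\xi(\lambda_1)=1$ and $\xi(\lambda_2)=\xi(\lambda_3)=-\frac12$ we get $\Cq=\{\lambda_1\pm e_1\}$. Start from $\beta=-\lambda_1-e_3$ and add successively the roots $\lambda_1+e_2$, $s_+-\lambda_2$, $s_--\lambda_3$, which belong to $\Pq$. We obtain the roots
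\[
e_2-e_3,\qquad-\lambda_2+\tfrac12(e_1+e_2-e_3+e_4),\qquad\lambda_1+e_1 .
\]

In both cases $\beta$ satisfies the hypotheses of $(*)$. The last step of each chain, together with its conjugate, shows that $\qt+\bar\qt$ generates $\gt$. Now replace $\qt$ by the conjugate of $\ft^\infty$. It contains $\qt$, so it is parabolic. The space $\qt+\bar\qt$ does not change, and $\beta$ still has finite order. By Lemma~\ref{lem:basic}$(i)$ the new $CR$ algebra is weakly nondegenerate, and by $(*)$ it has Levi order $3$.
\end{proof}

\section{Large Levi orders for simple Lie groups}\label{s4}
In this section we use the notation of Remark~\ref{rmk:double} with $\st=\slt(V)$. We identify $\mathfrak{gl}(V)$ with the linear vector fields on $V$. We fix a vector $w\neq0$ and let $\at$ be the stabilizer in $\st$ of the point $o=[w]\in\mathbb P(V)$. It is a maximal subalgebra. Subtracting a multiple of the Euler field makes any linear field traceless and does not change the field it induces on $\mathbb P(V)$.

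\subsection{\textsc{Quadratic growth}}

\begin{prop}\label{prop:quad}
For each $n\geq2$, the simple real Lie algebra $\gt_\R=\slt_{2n+1}(\C)$ has a fundamental, weakly nondegenerate $CR$ algebra $(\gt_\R,\qt)$ of Levi order at least $n^2-1$.
\end{prop}
\begin{proof}
Let $V$ have coordinates $x_0,\dots,x_{n-1}$, $y_0,\dots,y_{n-1}$, $y_*$. Let $w$ be the point where all $x_i=0$ and $y_j=y_*=1$. Put $t=y_*/y_0$. Let $S\subset\mathbb P(V)$ be the germ at $o$ of the $n$-dimensional submanifold
\begin{equation}\label{eq:S}
y_j/y_0=t^{jn}\quad(1\leq j<n),\qquad\sum\nolimits_i(x_i/y_0)\,t^i=0 .
\end{equation}
Let $\bt$ be the subalgebra of the elements of $\st$ that are tangent to $S$. The fields
\[
y_*\partial_{y_*}+\sum\nolimits_jjn\,y_j\partial_{y_j}-\sum\nolimits_ii\,x_i\partial_{x_i},\qquad
y_*\partial_{x_i}-y_0\partial_{x_{i+1}}\quad(0\leq i\leq n-2)
\]
are tangent to $S$, and their values span $T_oS$.

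For $Z\in\st$, let $\nu(Z)$ be the section of the normal bundle of $S$ defined by $Z$. It vanishes at $o$ if and only if $Z\in\at+\bt$. For $X\in\bt$, in a local trivialization, $\nu([X,Z])=X\nu(Z)+A_X\nu(Z)$ with a holomorphic matrix $A_X$. Since $\bt$ spans $T_oS$, the order of $Z$ for the pair $(\at,\bt)$ equals the order of vanishing of $\nu(Z)$ at $o$. In particular $\ft^\infty(\at,\bt)=\bt$.

Moreover $\at\neq\at+\bt\neq\st$ and $\at$ is maximal. So $\ft^\infty(\bt,\at)=\at$, and $\at+\bt$ generates $\st$. By Remark~\ref{rmk:double}, $\qt=\at\oplus\bt'$ defines a fundamental, weakly nondegenerate $CR$ algebra.

The field $Z=\sum_{i,j=0}^{n-1}c_{ij}\,y_j\partial_{x_i}$ annihilates the first $n-1$ defining functions in \eqref{eq:S}. Along $S$, it maps the last one to $\sum c_{ij}t^{i+jn}$. This is an arbitrary polynomial of degree less than $n^2$. Choosing it to be $(t-1)^{n^2-1}$, we get $\ord Z=n^2-1$.
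\end{proof}

Here the corank is at most $\operatorname{rank}\gt=4n$. Together with the results of \S\ref{s3}, this gives:

\begin{cor}
Let $\Lambda(c)$ be the largest Levi order of a weakly nondegenerate $CR$ algebra with $\gt$ reductive and corank at most $c$. Then $\Lambda(0)=3$ and
\[
\lfloor c/4\rfloor^2-1\leq\Lambda(c)<16(c+5)^2\qquad\text{for all }c\geq0.
\]
\end{cor}

\subsection{\textsc{Hypersurfaces}}
The last construction uses the classical forms with vanishing Hessian that go back to Gordan, Noether and Perazzo (see \cite{Pe}).

\begin{thm}\label{thm:hyp}
For each $k\geq3$, the group $\mathbf{SL}_{k+2}(\C)$ acts transitively on a $CR$ manifold of $CR$ codimension $1$ and Levi order $k$.
\end{thm}
\begin{proof}
Put $d=k-1\geq2$. Let $V$ have coordinates $u,v,x_0,\dots,x_d$, and set
\[
f=\sum\nolimits_{i=0}^dx_i\,u^{d-i}v^i .
\]
Let $w$ be the point where $u=x_0=1$ and the other coordinates vanish. Let $\bt=\{X\in\st\mid Xf\in\C f\}$, and define $\theta(X)=(Xf)(w)$.

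The fields
\[
v\partial_{x_i}-u\partial_{x_{i+1}}\ \ (0\leq i<d),\qquad
u\partial_v-\sum\nolimits_{i<d}(i+1)x_{i+1}\partial_{x_i},\qquad
\sum\nolimits_ix_i\partial_{x_i}
\]
preserve $\C f$, and their values span $T_o\mathbb P(V)$. Hence $\at+\bt=\st$. On $\at$, the functional $\theta$ is $d+1$ times the eigenvalue on $w$. On $\bt$, it is the eigenvalue on $f$. So $\theta$ is a character of both subalgebras.

The field $v\partial_v-\sum i\,x_i\partial_{x_i}$ annihilates $f$, vanishes at $w$, and has nonzero trace. Adding a suitable multiple of it to the Euler field, we get $E\in\at\cap\bt$ with $\theta(E)\neq0$. Note that $\theta\circ\ad E=0$, because it vanishes on $\at$ and on $\bt$.

Define
\[
\Theta(X,Y')=\theta(X)+\overline{\theta(Y)},\qquad\qt=(\at\oplus\bt')\cap\ker\Theta .
\]
Then $\qt$ is a subalgebra and $\bar\qt=(\bt\oplus\at')\cap\ker\Theta$. Since $\at+\bt=\st$ and $\theta(E)\neq0$, we have $\qt+\bar\qt=\ker\Theta$. So the $CR$ codimension is $1$. The isotropy $\{X\in\at\cap\bt\mid\operatorname{Re}\theta(X)=0\}$ is the Lie algebra of the closed subgroup that fixes $o$ and multiplies $f$ by scalars of modulus one. Hence $\qt$ defines an invariant $CR$ structure on the quotient of $\mathbf{SL}_{k+2}(\C)$ by the identity component of this subgroup.

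We have $\bt\oplus\at'=\C(E,0)\oplus\bar\qt$ and $\Theta\circ\ad(E,0)=0$. By the Poincar\'e--Birkhoff--Witt theorem, orders do not change if we allow brackets with all of $\bt\oplus\at'$. Therefore $(X,Y')\in\qt$ has order larger than $j$ if and only if
\begin{equation}\label{eq:split}
\theta\big((\ad\bt)^iX\big)=0\quad\text{and}\quad\theta\big((\ad\at)^iY\big)=0\qquad(1\leq i\leq j).
\end{equation}

For $j\geq1$, the second condition holds if and only if $Y\in\at$. Indeed, if $Y\notin\at$, there is a traceless matrix $A$ with $Aw=0$ and $AYw=w$. Then $A\in\at$ and $\theta([A,Y])=\pm(d+1)\neq0$.

For the first condition, consider the function $\varphi_X=Xf/f$ on $\mathbb P(V)$. We have $\varphi_X(o)=\theta(X)$, and $\varphi_{[B,X]}=B\varphi_X$ for $B\in\bt$. Since $\bt$ spans $T_o\mathbb P(V)$, the first condition says that the polynomial $Xf-\theta(X)f\in\mathfrak{gl}(V)f$ vanishes at $w$ to order larger than $j$.

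We claim that a nonzero $P\in\mathfrak{gl}(V)f$ vanishes at $w$ to order at most $d+1$. By homogeneity we may set $u=1$. Write $P=P_0+P_1+P_2$, with $P_h$ homogeneous of degree $h$ in $x$. Then $\deg_vP_0\leq d+1$, $\deg_vP_1\leq d$, and $P_2=\ell\,\partial_uf+\ell'\,\partial_vf$, with $\ell,\ell'$ linear in $x$. The coefficients of $v^0$ and $v^1$ in $P_2$ are
\[
d\,x_0\,\ell+x_1\,\ell'\qquad\text{and}\qquad(d-1)\,x_1\,\ell+2x_2\,\ell' .
\]
They vanish together only if $\ell=\ell'=0$. So if $P_2\neq0$, some derivative of $P$ of order at most $3\leq d+1$ is nonzero at $w$. If $P_2=0$ and $P_1\neq0$, the same holds for a derivative of order one in $x$ and at most $d$ in $v$. If $P=P_0$, the claim is clear.

Thus \eqref{eq:split} with $j=d+1$ forces $X\in\bt$ and $Y\in\at$, that is, $(X,Y')\in\bar\qt$. So the $CR$ algebra is weakly nondegenerate, of Levi order at most $d+1$. Finally, for $X=v\partial_{x_d}$ we have $(X,0)\in\qt$ and $Xf=v^{d+1}$. This element has order exactly $d+1=k$.
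\end{proof}

\begin{thebibliography}{99}
\bibitem{BER} M.S. Baouendi, P. Ebenfelt, L.P. Rothschild, \emph{Real submanifolds in complex space and their mappings}, Princeton Univ. Press, 1999.
\bibitem{Fe} G. Fels, \emph{Locally homogeneous finitely nondegenerate CR-manifolds}, Math. Res. Lett. \textbf{14} (2007); arXiv:math/0606032.
\bibitem{Fr} M. Freeman, \emph{Local biholomorphic straightening of real submanifolds}, Ann. of Math. \textbf{106} (1977), 319--352.
\bibitem{KZ} W. Kaup, D. Zaitsev, \emph{On local CR-transformations of Levi-degenerate group orbits in compact Hermitian symmetric spaces}, J. Eur. Math. Soc. \textbf{8} (2006), 465--490.
\bibitem{Kn} A.W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.
\bibitem{La} A.S. Labovskii, \emph{On dimensions of the groups of biholomorphic automorphisms of real-analytic hypersurfaces}, Math. Notes \textbf{61} (1997).
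\bibitem{MaMM} D. Mancini, S. Marini, C. Medori, \emph{CR orbits on the complex flag manifolds of $G_2$}, arXiv:2610.10290.
\bibitem{MM} S. Marini, C. Medori, \emph{On homogeneous CR manifolds of arbitrary order of Levi nondegeneracy}, arXiv:2506.00897.
\bibitem{MMN21} S. Marini, C. Medori, M. Nacinovich, \emph{Higher order Levi forms on homogeneous CR manifolds}, Math. Z. \textbf{299} (2021); arXiv:2006.16576.
\bibitem{MMN22} S. Marini, C. Medori, M. Nacinovich, \emph{On finitely nondegenerate closed homogeneous CR manifolds}, arXiv:2211.16070.
\bibitem{MMN25} S. Marini, C. Medori, M. Nacinovich, \emph{On contact and finitely Levi-nondegenerate CR algebras}, arXiv:2512.11604.
\bibitem{MN} C. Medori, M. Nacinovich, \emph{Algebras of infinitesimal CR automorphisms}, J. Algebra \textbf{287} (2005), 234--274.
\bibitem{Mo} P. Molino, \emph{Riemannian foliations}, Birkh\"auser, 1988.
\bibitem{Ni} L. Nirenberg, \emph{A complex Frobenius theorem}, Seminars on Analytic Functions I, Princeton, 1957, 172--189.
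\bibitem{Pe} U. Perazzo, \emph{Sulle variet\`a cubiche la cui hessiana svanisce identicamente}, Giornale di Matematiche \textbf{38} (1900), 337--354.
\bibitem{Ra} M.S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem{SZ} D. Sykes, I. Zelenko, \emph{On geometry of $2$-nondegenerate CR structures of hypersurface type and flag structures on leaf spaces of Levi foliations}, arXiv:2010.02770.
\bibitem{Wo} J.A. Wolf, \emph{The action of a real semisimple group on a complex flag manifold. I}, Bull. Amer. Math. Soc. \textbf{75} (1969), 1121--1237.
\end{thebibliography}
\end{document}
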